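# An elementary proof of the timelike splitting theorem for weighted Finsler spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the splitting theorem of Caponio, Ohanyan and Ohta at full strength. It uses no limit curves or co-rays, no elliptic theory and no Bochner identity. Curvature enters through one integrated Raychaudhuri inequality. The same argument covers two cases excluded from their theorem: unweighted spacetimes and the range $0\le N<1$.

## 1. Introduction

### Setting and statement

A *Finsler spacetime* is a connected smooth manifold $M$ of dimension $n\ge2$ with a function $L:TM\to\mathbb R$ and a smooth vector field on which $L<0$. The function $L$ is positively 2-homogeneous and smooth off the zero section. Its fibre Hessian $g_v$ has signature $(-,+,\dots,+)$ for all $v\ne0$.

Let $\Omega\subset TM$ be, in each fibre, the component of $\{L<0\}$ containing the given field. *Timelike* means in $\Omega$, and *causal* means in $\overline\Omega\setminus0$. Put $F=\sqrt{-2L}$. A *unit* vector is a timelike vector with $F=1$. For $v\in\Omega$ put
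$$v^\flat=-g_v(v,\cdot).$$
The gradient $V=\nabla(-f)$ is defined by $df=V^\flat$.

The time separation $\tau(x,y)$ is the supremum of $\operatorname{len}\sigma=\int F(\dot\sigma)$ over piecewise $C^1$ causal or constant curves from $x$ to $y$. We set $\tau=-\infty$ if there are none. A *line* is a unit geodesic $\eta:\mathbb R\to M$ with $\tau(\eta(s),\eta(t))=t-s$ for $s<t$. Its Busemann function is
$$b_\eta(x)=\lim_{t\to\infty}\bigl(t-\tau(x,\eta(t))\bigr).$$
The convention $\tau=0$ for unrelated points gives the same function.

A *weight* is a smooth, positively 0-homogeneous function $\psi:\Omega\to\mathbb R$. A smooth positive measure $\mathfrak m$ defines a weight $\psi_{\mathfrak m}$ by $\mathfrak m=e^{-\psi_{\mathfrak m}(v)}\sqrt{-\det g_v}\,dx$. With primes denoting derivatives along geodesics, put
$$\operatorname{Ric}_N=\operatorname{Ric}+\psi''-\frac{(\psi')^2}{N-n},\qquad \kappa=\frac{N-1}{N-n},\qquad \omega=\exp\frac{2(\epsilon-1)\psi}{n-1}.$$
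For $N=\infty$ take limits, so that $\kappa=1$. Also $\operatorname{Ric}_n=\lim_{N\downarrow n}\operatorname{Ric}_N$.

As in [COO], *future $\epsilon$-completeness* means the following. For every maximizing timelike geodesic $\zeta:[0,\infty)\to M$ and every $x$ in some neighbourhood of $\zeta(0)$, we have $\int\omega(\dot\gamma_k)\,ds\to\infty$ whenever $t_k\to\infty$ and $\gamma_k$ are maximizing unit geodesics from $x$ to $\zeta(t_k)$. The spacetime is *$\epsilon$-complete* if this holds both for $(L,\psi)$ and for its time reversal $(L(-\,\cdot),\psi(-\,\cdot))$.

**Theorem.** *Let $(M,L)$ be a Finsler spacetime with a weight $\psi$. Assume:*

1. *$(M,L)$ is timelike geodesically complete, or it is Berwald and globally hyperbolic;*
2. *there is a line $\eta$;*
3. *$\operatorname{Ric}_N\ge0$ on $\Omega$ for some $N\in(-\infty,1)\cup[n,\infty]$;*
4. *if $N<1$ or $N=\infty$, then $\epsilon$-completeness holds for some $\epsilon$ with $\epsilon^2<\kappa$.*

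*Then $b_\eta$ is smooth and $V=\nabla(-b_\eta)$ is a complete unit field. Its flow gives an isometry*
$$(\mathbb R\times\Sigma,\,-dt^2+h)\longrightarrow(M,g_V),$$
*where $\Sigma=b_\eta^{-1}(0)$ and $h$ is Riemannian. The function $\psi(V)$ is independent of $t$. If $\psi=\psi_{\mathfrak m}$, then $\mathfrak m=dt\otimes\mathfrak n$ for a measure $\mathfrak n$ on $\Sigma$.*

*If $(M,L)$ is Berwald, the flow also preserves $L$, and the geodesics of $L$ are those of $-dt^2+h$.*

### Previous results

The Lorentzian theorem is due to Eschenburg [E], Galloway [G] and Newman [N]. Case [Cas] and Woolgar–Wylie [WW] added weights. The proof was simplified by Galloway–Horta [GH] and by Andersson–Galloway–Howard [AGH]. Braun, Gigli, McCann, Ohanyan and Sämann [BGMOS] simplified it further using the elliptic $p$-d'Alembertian.

Lu, Minguzzi and Ohta [LMO2] treated a class of Berwald spacetimes. The best Finsler result is that of Caponio, Ohanyan and Ohta [COO, Theorems 1.1 and 1.3]. It is the theorem above for $\psi=\psi_{\mathfrak m}$ and $N\in(-\infty,0)\cup[n,\infty]$. To my knowledge, theirs is the only previous proof in that generality.

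### What is new

The main contribution is the proof, which uses no earlier result on Busemann functions, d'Alembert comparison or splitting.

| Step | In [COO] | Here |
|---|---|---|
| Maximizers near the line | Limit curves and generalized co-rays, from [GH, LMO2] | A Hopf–Rinow argument covering both alternatives in hypothesis 1 |
| The two Busemann functions agree | Weak $p$-d'Alembert comparison and the strong maximum principle for weak supersolutions | The second derivative test against one explicit barrier |
| The Hessian vanishes | A Bochner identity, a variant for $N<0$, and Sobolev approximation | The Raychaudhuri inequality already used in the previous step |
| Local to global | Referred to [G, BGMOS, LMO2] | An ODE for $V$ along a path |

We never integrate by parts, so no reference measure is needed. The theorem therefore holds for arbitrary weights, including $\psi=0$ with $\operatorname{Ric}\ge0$. We never smooth the Busemann function, so $0\le N<1$ is allowed. Both cases are explicitly excluded in [COO].

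Several classical ideas are reused and are credited where they occur.

## 2. Background

Besides basic ODE and measure theory and Rademacher's theorem, we use only the following foundational facts [M1, M2, M3, M4, LMO1].

**(F1) Calculus.** The map $v\mapsto v^\flat$ is a diffeomorphism of $\Omega$ onto an open subset of $T^*M$. The Chern connection $D^v$ with reference vector $v$ has coefficients $\Gamma^\lambda_{\mu\nu}(v)=\Gamma^\lambda_{\nu\mu}(v)$, which are smooth and 0-homogeneous on $TM\setminus0$. For a nowhere vanishing field $V$,
$$X[g_V(V,Y)]=g_V(D^V_XV,Y)+g_V(V,D^V_XY).$$

Along a unit geodesic $\gamma$, write a prime for $D^{\dot\gamma}_{\dot\gamma}$. Then $g_{\dot\gamma}$ is parallel. Geodesic variations satisfy $J''+R_{\dot\gamma}J=0$, and $\operatorname{Ric}=\operatorname{tr}R$. The first variation of length is the boundary term $[\dot\gamma^\flat(J)]$.

*Berwald* means that $\Gamma$ does not depend on $v$. In that case parallel transport preserves $L$ and $\Omega$.

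**(F2) Causality.** The chronological relation $\ll$ is open. The function $\tau$ satisfies the reverse triangle inequality and is lower semicontinuous wherever it is positive. A maximizing causal curve of positive length is a reparametrized timelike geodesic. In particular, it has no corner.

**(F3) Convex neighbourhoods.** Every point has a neighbourhood $O$ in which any $y,z$ are joined by a unique geodesic $[0,1]\to O$. Its initial velocity depends continuously on $(y,z)$. If a causal curve in $O$ runs from $y$ to $z$, then this geodesic is causal and at least as long.

**(F4) Conjugate points.** If a timelike geodesic is maximizing on $[0,T]$, then it has no pair of conjugate points in $[0,T)$.

**(F5) Global hyperbolicity.** In a globally hyperbolic spacetime, each causal past $J^-(q)$ is closed. It contains no future-inextendible timelike geodesic, since such a geodesic would be imprisoned in a compact causal diamond.

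Time reversal preserves all hypotheses, so every statement below has a mirror image.

Since $\operatorname{Ric}_{n+1}\ge\operatorname{Ric}_n$, we may assume $N\ne n$. If $n<N<\infty$, we take $\epsilon=1$. Then $\omega=1$ and $\epsilon$-completeness is automatic. So **in all cases $\epsilon^2<\kappa$ and $\epsilon$-completeness holds.**

## 3. The Raychaudhuri inequality

Call a smooth function $\phi$ on an open set *eikonal* if $d\phi=V^\flat$ for a unit field $V$. Put
$$BX=D^V_XV,\qquad \theta=\operatorname{tr}B-\psi'(V).$$
In coordinates, let $\Gamma^\flat(v)$ be the symmetric matrix $(\Gamma^\lambda_{\mu\nu}(v)v^\flat_\lambda)$. By (F1),
$$g_V(B\,\cdot,\cdot)=\Gamma^\flat(V)-\partial^2\phi. \tag{1}$$
Thus $B$ is $g_V$-symmetric. Differentiating $g_V(V,V)=-1$ gives $g_V(BX,V)=0$, and hence $BV=0$. So the integral curves of $V$ are geodesics, and $B$ is a symmetric endomorphism of the Euclidean space $V^\perp$, extended by zero. Write $|B|^2=\operatorname{tr}B^2$.

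A flow-invariant field $J$ along an integral curve is a Jacobi field with $J'=BJ$. Therefore
$$B'+B^2+R_V=0. \tag{2}$$

The following lemma is an integrated form of the weighted Raychaudhuri inequality of [LMO1].

**Lemma 1.** *There is $c=c(n,N,\epsilon)>0$ with the following property. If $\phi$ is eikonal and $\gamma:[0,\ell]\to M$ is an integral curve of $V$, then along $\gamma$, for $0\le s<\ell$,*
$$c\int_0^s\frac{\theta^2+|B|^2}{\omega}\ \le\ \frac{\theta(0)}{\omega(0)}+\Bigl(c\int_s^\ell\omega\Bigr)^{-1}. \tag{3}$$

*Proof.* Put $m=n-1$, and let $B^\circ$ be the trace-free part of $B$ on $V^\perp$. Then $|B|^2=|B^\circ|^2+(\theta+\psi')^2/m$. The trace of (2) and $\operatorname{Ric}_N\ge0$ give $-\theta'\ge|B|^2+(\psi')^2/(N-n)$. Hence $y=\theta/\omega$ satisfies
$$-\omega y'\ \ge\ |B^\circ|^2+\frac{\theta^2+2\epsilon\theta\psi'+\kappa(\psi')^2}{m}\ \ge\ c\,(\theta^2+|B|^2).$$
The last step holds because $\epsilon^2<\kappa$ makes the quadratic form in $(\theta,\psi')$ positive definite. So the left side of (3) is at most $y(0)-y(s)$.

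If $y(s)\ge0$, we are done. Otherwise $y<0$ on $[s,\ell]$, and there $(1/y)'\ge c\omega$. Integrating gives $-1/y(s)\ge c\int_s^\ell\omega$, which proves (3). ∎

We will use (3) with $s=0$ for comparison and with $s>0$ for rigidity.

For a unit vector $v$, the matrix $a(v)=(g^{\mu\nu}(v)+2v^\mu v^\nu)$ is positive definite. It is the symbol of the $p$-d'Alembertian of [BGMOS] at $p=0$. Since $BV=0$, we may compute $\operatorname{tr}B$ from (1) using $a(V)$ in place of $g_V^{-1}$. With $\langle\cdot,\cdot\rangle$ the trace pairing of matrices, this gives
$$-\theta=P(V,\partial^2\phi),\qquad P(v,H):=\langle a(v),H-\Gamma^\flat(v)\rangle+\psi'(v). \tag{4}$$

## 4. Maximizers and support functions

Put $p=\eta(0)$. In the Lorentzian case the next statement goes back to [E, N, GH]. We prove it by adapting de Rham's proof of the Hopf–Rinow theorem [dR] to the upper semicontinuous envelope of $\tau$.

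**Lemma 2.** *Let $\mathcal N$ be a neighbourhood of $\dot\eta(0)$ in $TM$. Every $x$ sufficiently close to $p$ is joined to every $\eta(k)$, $k\ge3$, by a maximizing unit geodesic with initial velocity in $\mathcal N$.*

*Proof.* Write $q=\eta(k)$ and $\rho(y)=\limsup_{z\to y}\tau(z,q)$, where $z=y$ is allowed. The function $\rho$ is upper semicontinuous. It is nonnegative on $\overline{J^-(q)}$ and equals $-\infty$ elsewhere. It has two further properties.

(a) *If $\tau(x,y)>0$ and $\rho(y)\ge0$, then $\tau(x,y)+\rho(y)\le\tau(x,q)$.*

This follows from the reverse triangle inequality and lower semicontinuity.

(b) *Let $Q\not\ni q$ be a closed coordinate ball in a convex neighbourhood. If $y\in\operatorname{int}Q$ and $\rho(y)\ge0$, then for some $z\in\partial Q$ the geodesic $\sigma$ of (F3) from $y$ to $z$ is causal, and $\rho(y)\le\operatorname{len}\sigma+\rho(z)$.*

To see this, take causal curves from points $y_i\to y$ to $q$ whose lengths tend to $\rho(y)$. Let $z_i$ be their first points on $\partial Q$. Replace the arcs from $y_i$ to $z_i$ by the geodesics of (F3), and pass to a subsequence with $z_i\to z$.

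*The initial direction.* Fix a ball $Q$ about $p$ inside a convex neighbourhood and inside $I^+(\eta(-1))\cap I^-(\eta(1))$. For $x\in Q$ we have $k-1<\tau(x,q)\le k+1$. Finiteness forces $\tau(q,q)=0$, so $q\notin Q$. For $x\in\operatorname{int}Q$, let $\sigma_{x,k}$ be given by (b) with $y=x$.

Take any $x_i\to p$ and any $k_i\ge3$. Along a subsequence, the endpoints $z_i$ of $\sigma_i=\sigma_{x_i,k_i}$ converge to some $z\in\partial Q$. Then $\sigma_i$ converges to a causal geodesic $\sigma$ from $p$ to $z$. By (a) and (b),
$$
\begin{aligned}
\tau(\eta(-1),z_i)&\le k_i+1-\tau(x_i,\eta(k_i))+\operatorname{len}\sigma_i\\
&\le 2-\tau(x_i,\eta(1))+\operatorname{len}\sigma_i .
\end{aligned}
$$
Lower semicontinuity gives $\tau(\eta(-1),z)\le1+\operatorname{len}\sigma$. So $\eta|_{[-1,0]}$ followed by $\sigma$ is maximizing, and $\dot\sigma(0)$ is a positive multiple of $\dot\eta(0)$.

It follows that for all $x$ near $p$ and all $k$, the geodesic $\sigma_{x,k}$ is timelike and its normalized initial velocity lies in $\mathcal N$.

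*Reaching $q$.* Fix such $x$ and $k$. Call a causal curve $\sigma$ of positive length from $x$ to $y$ *aimed* if $\operatorname{len}\sigma+\rho(y)\ge\tau(x,q)$. By (a), an aimed curve is maximizing and has length at most $\tau(x,q)$.

The curve $\sigma_{x,k}$ is aimed. Let $\gamma$ be its maximal extension as a unit geodesic, and let $T<\infty$ be the supremum of those $s$ for which $\gamma|_{[0,s]}$ is aimed. Then $\gamma([0,T))\subset\overline{J^-(q)}$. By completeness or by (F5), $\gamma$ is defined at $T$. By upper semicontinuity, $\gamma|_{[0,T]}$ is aimed.

If $\gamma(T)\ne q$, then (b) prolongs $\gamma|_{[0,T]}$ to another aimed curve. That curve is maximizing, so by (F2) it is a longer segment of $\gamma$. This contradicts the choice of $T$. Hence $\gamma(T)=q$. ∎

For integers $k\ge3$ define
$$b_k^+(x)=k-\tau(x,\eta(k)),\qquad b_k^-(x)=\tau(\eta(-k),x)-k.$$
Call $f:M\to[-\infty,\infty]$ *steep* if $f(y)\ge f(x)+\operatorname{len}\sigma$ for every causal curve $\sigma$ from $x$ to $y$. By the reverse triangle inequality, the functions $b_k^\pm$ are steep and $b_k^-\le b_k^+$. Moreover $b_k^+$ decreases and $b_k^-$ increases with $k$. So their limits are steep and satisfy
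$$b^-\le b^+=b_\eta .$$

**Lemma 3.** *There are a coordinate ball $U$ centred at $p$, a compact set $K$ of unit vectors over the chart, and a constant $C$ with the following property. For each $x\in U$ and $k\ge3$ there is a unit geodesic $\gamma:[0,\ell]\to M$ from $x$, with $v=\dot\gamma(0)\in K$, such that:*

- (i) *$b_k^+(z)\le b_k^+(x)+v^\flat(z-x)+C|z-x|^2$ for all $z\in U$;*
- (ii) *near $\gamma$ there is an eikonal function $\phi\ge b_k^+$, with $\phi=b_k^+$ and $\nabla(-\phi)=\dot\gamma$ along $\gamma$;*
- (iii) *$\Lambda_k^+(x):=\int_0^\ell\omega(\dot\gamma)$ tends to $\infty$ as $k\to\infty$, for each fixed $x$.*

*For $x=p$ we can take $v=\dot\eta(0)$.*

*Proof.* By (F4), the map sending $v$ to its base point and $\exp v$ is a diffeomorphism from a neighbourhood $\mathcal N\subset\Omega$ of $\dot\eta(0)$ onto a neighbourhood $U_0\times U_1$ of $(p,\eta(1))$. So the geodesic length $F(v)$ is a smooth function $\tau_0(z,y)$ of the endpoints. After shrinking, $U_0$ is a coordinate ball, $\overline{\mathcal N}$ is a compact subset of $\Omega$ over the chart, and $\partial_z^2\tau_0$ is bounded. Let $K$ be the set of unit vectors in $\overline{\mathcal N}$.

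Choose $U\subset U_0$ so small that Lemma 2 and $\epsilon$-completeness apply on it. Let $\gamma:[0,T]\to M$ be the maximizer of Lemma 2, taking $\gamma=\eta$ if $x=p$. Then $T>2$ and $b_k^+(\gamma(s))=b_k^+(x)+s$. By steepness,
$$b_k^+(z)\le b_k^+(\gamma(1))-\tau_0(z,\gamma(1)).$$
At $z=x$ equality holds, and the right side has differential $v^\flat$ by first variation. Taylor's formula gives (i).

Choose $\ell<T$ with $\int_0^\ell\omega=\frac12\int_0^T\omega$. Then (iii) follows from $\epsilon$-completeness.

For (ii) we use Calabi's trick [Cal]. Fix $T'\in(\ell,T)$. By (F4) and the injectivity of $\gamma$, the unit geodesics close to $\gamma$ that end at $\gamma(T')$ foliate a neighbourhood of $\gamma([0,\ell])$. Let $r(z)$ be the length of the one from $z$ to $\gamma(T')$, and put $\phi=b_k^+(\gamma(T'))-r$. By first variation, $\phi$ is eikonal and its field is tangent to these geodesics. By steepness, $\phi\ge b_k^+$, with equality along $\gamma$. ∎

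The mirror image of Lemma 3 gives lower bounds and lower eikonal supports for $b_k^-$, along geodesics ending at $x$. We may use the same $U,K,C$ for both signs. By (i), the functions $b_k^\pm$ are uniformly Lipschitz on $U$. They vanish at $p$, so they converge uniformly on $U$.

Put $\Lambda_k=\min(\Lambda_k^+,\Lambda_k^-)$. For given $x$ and $k$, let $\phi^\pm$ be the two supports, let $v^\pm\in K$ be their unit vectors at $x$, and let $H^\pm=\partial^2\phi^\pm(x)$. Lemma 1 with $s=0$, its mirror image, and (4) give, after enlarging $C$,
$$P(v^+,H^+)\le \frac{C}{\Lambda_k(x)},\qquad P(v^-,H^-)\ge-\frac{C}{\Lambda_k(x)}. \tag{5}$$

## 5. Approximating a minimum point

We start with an observation about a function $f$ on the ball $\{|y|\le3r\}\subset\mathbb R^n$. Suppose that
$$|f(y)-f(z)-\xi\cdot(y-z)|\le C|y-z|^2\quad\text{for all } y,$$
that the same holds for a second pair $(z',\xi')$, and that $|z|,|z'|\le r$. Then
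$$|\xi-\xi'|\le6C|z-z'|. \tag{6}$$
This is clear if $z=z'$. Otherwise take any $e$ with $|e|=|z-z'|$. Combining the expansions of $f(z+e)$ about $z$, of $f(z)$ about $z'$, and of $f(z+e)$ about $z'$ gives $(\xi'-\xi)\cdot e\le(1+1+4)C|e|^2$.

The next lemma uses Jensen's argument [J]. Its measure estimate is needed only because $\epsilon$-completeness is a pointwise hypothesis. When $\Lambda_k\to\infty$ uniformly, as for $n\le N<\infty$, one can simply take $\xi=0$ in the proof.

**Lemma 4.** *Let continuous functions $f_k$ converge uniformly to $f$ on an open set $U\subset\mathbb R^n$. Suppose that for every $k$ and $z\in U$ there is $\xi$ with*
$$f_k(y)\le f_k(z)+\xi\cdot(y-z)+C|y-z|^2\quad\text{for all } y\in U.$$
*Let $\Lambda_k\to\infty$ pointwise on $U$. Let $x\in U$, and let $\chi$ be smooth with $(f-\chi)(z)\ge(f-\chi)(x)-o(|z-x|^2)$.*

*Then there are $k_j\to\infty$, points $x_j\to x$, and smooth $\chi_j\to\chi$ in $C^2$ near $x$, such that $f_{k_j}-\chi_j$ has a local minimum at $x_j$ and $\Lambda_{k_j}(x_j)\to\infty$.*

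*Proof.* After subtracting $\chi$, shrinking $U$ and enlarging $C$, we may assume $\chi=0$, $x=0$ and $f(0)=0$. Fix $j$. Choose $r<1/j$ with $f(z)\ge-|z|^2/(2j)$ for $|z|\le3r$.

There is $\delta\in(0,1/j)$ such that, for all large $k$ and all $|\xi|\le\delta$, every minimum point of
$$f_k(z)+|z|^2/j-\xi\cdot z\qquad\text{on }\{|z|\le3r\}$$
satisfies $|z|<r$. Let $Z_k$ be the compact set of all these minimum points.

At a point of $Z_k$, the function $f_k+|\cdot|^2/j$ is touched from below by a plane of slope $\xi$. It is touched from above by a paraboloid, which must have the same slope. By (6), $z\mapsto\xi$ is a $6(C+1)$-Lipschitz map of $Z_k$ onto $\{|\xi|\le\delta\}$.

So the Lebesgue measures of the $Z_k$ have a positive lower bound. These sets lie in a fixed ball, so some point $x_j$ belongs to infinitely many of them. Among those indices choose $k_j\ge j$ with $\Lambda_{k_j}(x_j)\ge j$. With the corresponding $\xi$, put $\chi_j(z)=\xi\cdot z-|z|^2/j$. ∎

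## 6. Rigidity near the line

Call an inextendible unit geodesic $\zeta$ a *ruling* if, along all of it,
$$R_{\dot\zeta}=0,\qquad\psi'=0,\qquad b^+(\zeta(s))=b^-(\zeta(s))=t_0+s$$
for some $t_0\in\mathbb R$. We do not yet require completeness.

Suppose that the initial velocities of unit geodesics $\gamma_j$ converge to that of a unit geodesic $\zeta$. If $s<s'$ lie in the domain of $\zeta$, then $\zeta(s)\ll\gamma_j(s')$ and $\gamma_j(s)\ll\zeta(s')$ for large $j$. Hence
$$b^+(\zeta(s))\le\liminf_j b^+(\gamma_j(s')),\qquad b^-(\zeta(s'))\ge\limsup_j b^-(\gamma_j(s)). \tag{7}$$
Since $b^-\le b^+$ and $s'-s$ can be arbitrarily small, **a limit of rulings whose constants $t_0$ converge is a ruling.**

Let $W$ be the union of all open sets on which:

- $b^+$ is eikonal, with field $V$ and $B=0$;
- for each point $x$, the inextendible geodesic $\zeta_x$ with initial velocity $V(x)$ is a ruling.

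**Proposition 5.** *We have $U\subset W$ and $V(p)=\dot\eta(0)$.*

*Proof.* **Step 1: $b^+=b^-$ on $U$.** This is a Hopf–Calabi barrier argument, in the spirit of [EH, E, AGH]. Put $w=b^+-b^-\ge0$.

We claim that there is a constant $C_1$ with the following property. If $\chi$ is smooth, $w-\chi$ has a local minimum at $x\in U$, and $\|\partial^2\chi(x)\|\le1$, then
$$\langle a(v),\partial^2\chi(x)\rangle\le C_1|d\chi(x)|\quad\text{for some }v\in K. \tag{8}$$

Apply Lemma 4 to $f_k=b_k^+-b_k^-$, and take the supports $\phi_j^\pm$ for $(x_j,k_j)$. Then $\phi_j^+-\phi_j^--\chi_j$ has a local minimum at $x_j$. So at that point
$$(v_j^+)^\flat-(v_j^-)^\flat=d\chi_j,\qquad H_j^+-H_j^-\ge\partial^2\chi_j .$$
Using the paraboloid of Lemma 3(i) in place of $\phi_j^+$ gives $H_j^-\le(2C+2)I$ for large $j$. By (5), $\langle a(v_j^-),H_j^-\rangle$ is bounded below. Since $a$ is uniformly positive definite on $K$, the matrices $H_j^-$ are eventually bounded by a constant independent of $\chi$.

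For bounded $H$, the function $P(v,H)$ is uniformly Lipschitz in $v^\flat$ on $K$. Using (5) again,
$$
\begin{aligned}
\langle a(v_j^+),\partial^2\chi_j\rangle&\le P(v_j^+,H_j^+)-P(v_j^+,H_j^-)\\
&\le P(v_j^-,H_j^-)-P(v_j^+,H_j^-)+o(1)\\
&\le C_1|d\chi_j|+o(1).
\end{aligned}
$$
Passing to a subsequence along which $v_j^+$ converges proves (8).

Take $p$ as the origin, so that $w(0)=0$. Suppose $w(z_0)>0$ for some $z_0\in U$. Let $S$ be the sphere $|z|=|z_0|$, and let $z^\perp$ be the Euclidean component of $z$ orthogonal to $z_0$. Put
$$f(z)=z\cdot z_0-A|z^\perp|^2,\qquad \chi=\delta(e^{\alpha f}-1).$$
Choose the positive constants in the following order.

- Take $A$ so large that $w>0$ on $S\cap\{f\ge0\}$. This set shrinks to $z_0$ as $A\to\infty$.
- Take $\alpha$ so large that $\alpha\,a(v)(df,df)+\langle a(v),\partial^2f\rangle>C_1|df|$ on $U$ for all $v\in K$. This is possible because $|df|\ge|z_0|$.
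- Take $\delta$ so small that $\|\partial^2\chi\|\le1$ on $U$ and $w-\chi>0$ on $S$.

Since $w-\chi$ vanishes at the origin, it has a local minimum inside $S$. There (8) contradicts the choice of $\alpha$. So $w=0$ on $U$, and we write $b=b^\pm$ there.

**Step 2: the supports converge to second order.** Let $k\to\infty$ in Lemma 3(i) and its mirror image, using the compactness of $K$. The upper and lower paraboloids at $x$ must have the same slope. So there is $V(x)\in K$ with
$$|b(z)-b(x)-V(x)^\flat(z-x)|\le C|z-x|^2\quad\text{on } U,$$
and $V(p)=\dot\eta(0)$. By (6), $db=V^\flat$ is locally Lipschitz. By Rademacher's theorem it is differentiable almost everywhere.

Fix such a point $x$. Let $H=\partial^2b(x)$, and let $\chi$ be the second-order Taylor polynomial of $b$ at $x$. Apply Lemma 4 to $f_k=b_k^+$. Let $\gamma_j:[0,\ell_j]\to M$, $v_j$, $H_j$, $B_j$ and $\theta_j$ belong to the upper support for $(x_j,k_j)$. The derivative tests give
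$$v_j\to V(x),\qquad E_j:=H_j-\partial^2\chi_j(x_j)\ge0 .$$
By (5),
$$P(V(x),H)+\langle a(v_j),E_j\rangle=P(v_j,H_j)+o(1)\le o(1).$$
Hence $P(V(x),H)\le0$. The mirror argument gives the opposite inequality, so $P(V(x),H)=0$. The display now forces $E_j\to0$. Therefore
$$H_j\to H,\qquad\theta_j(0)\to0,\qquad B_j(0)\to B_0,$$
where $g_{V(x)}(B_0\,\cdot,\cdot)=\Gamma^\flat(V(x))-H$ by (1).

**Step 3: rigidity.** Let $B$ solve (2) along $\zeta_x$ with $B(0)=B_0$, and suppose it exists on $[0,s]$, where $s>0$. By continuous dependence for ODEs, $(\dot\gamma_j,B_j)$ converges uniformly to $(\dot\zeta_x,B)$ on $[0,\min(s,\ell_j)]$. Since $\int_0^{\ell_j}\omega(\dot\gamma_j)\to\infty$, we have $\ell_j>s$ for large $j$, and $\int_s^{\ell_j}\omega(\dot\gamma_j)\to\infty$.

So the right side of (3) for $\gamma_j$ tends to zero. It follows that $B=0$ and $\psi'=0$ on $[0,s]$. In particular $B_0=0$, and $B$ never blows up. Thus $B$ and $\psi'$ vanish on the whole future half of $\zeta_x$, and by (2) so does $R_{\dot\zeta_x}$.

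For $s\ge0$ in the domain of $\zeta_x$ we also have
$$b^+(\gamma_j(s))\le b_{k_j}^+(\gamma_j(s))=b_{k_j}^+(x_j)+s\to b(x)+s.$$
By (7) and the steepness of $b^-$,
$$b^+(\zeta_x(s))\le b(x)+s\le b^-(\zeta_x(s)).$$
Since $b^-\le b^+$, equality holds. The mirror argument treats $s\le0$, so $\zeta_x$ is a ruling.

This holds for almost every $x\in U$, and hence for every $x\in U$ by taking limits. Finally, $B_0=0$ says that
$$\partial^2b=\Gamma^\flat(V)\quad\text{almost everywhere.}$$
The right side is a smooth function of $(x,db)$, and $db$ is locally Lipschitz. So $b$ is $C^2$, and by induction it is smooth. By (1), $B=0$ throughout $U$. ∎

**Corollary 6.** *If $\zeta$ is a complete ruling, then $\zeta(0)\in W$.*

*Proof.* By the steepness of $b^\pm$, the geodesic $\zeta$ is a line, and its Busemann functions satisfy
$$t_0+b_\zeta^-\le b^-\le b^+\le t_0+b_\zeta^+ .$$
All four functions agree wherever $b_\zeta^+=b_\zeta^-$. In particular, every ruling for $\zeta$ is a ruling for $\eta$. Now apply Proposition 5 to the line $\zeta$. ∎

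## 7. Proof of the theorem

Let $\sigma:[0,1]\to M$ be a smooth path with $\sigma(0)=p$ and $\sigma([0,1))\subset W$. We show that $v(s)=V(\sigma(s))$ converges, as $s\to1$, to the initial velocity of a complete ruling.

**The limit exists.** Since $B=0$ on $W$, in a chart around $\sigma(1)$ we have
$$\dot v^\lambda=-\Gamma^\lambda_{\mu\nu}(v)\,\dot\sigma^\mu v^\nu .$$
The coefficients are bounded, because they are continuous and 0-homogeneous on $TM\setminus0$. By Gronwall's inequality, $v$ and then $\dot v$ are bounded. So $v(s)$ converges to a vector $v(1)\in\overline\Omega$ with $L=-\frac12$, which is a unit vector. The derivative $v^\flat(\dot\sigma)$ of $b^+\circ\sigma$ is also bounded, so $b^+(\sigma(s))$ converges.

Let $\zeta_s$ be the inextendible geodesic with initial velocity $v(s)$. Then $\zeta_0=\eta$, and $\zeta_1$ is a ruling because it is a limit of rulings.

**The limit is complete.** We need only consider the Berwald, globally hyperbolic case. Here we use Galloway's imprisonment idea [G], as in [COO].

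Choose $A>0$ with $Av(s)-\dot\sigma(s)\in\Omega$ for all $s\in[0,1]$. For $s<1$, the Jacobi field $J=\partial_s\zeta_s$ has $J'(0)=B\dot\sigma=0$. Since $R=0$ along $\zeta_s$, the field $J$ is parallel. By the Berwald condition,
$$A\dot\zeta_s-\partial_s\zeta_s\in\Omega\quad\text{along all of }\zeta_s,\qquad s<1. \tag{9}$$

Let $T(s)\in(0,\infty]$ be the upper end of the domain of $\zeta_s$. The function $T$ is lower semicontinuous and $T(0)=\infty$. Fix $r>A$. Suppose that $T(s)\le r-As$ for some $s\in[0,1]$, and let $s_0>0$ be the least such $s$.

The curve $s\mapsto\zeta_s(r-As)$ is defined on $[0,s_0)$ and starts at $\eta(r)$. By (9), it is timelike when run backwards. Hence
$$\zeta_s([0,r-As])\subset J^-(\eta(r))\quad\text{for } s<s_0.$$
Letting $s\to s_0$ gives $\zeta_{s_0}([0,T(s_0)))\subset J^-(\eta(r))$, which contradicts (F5). So $T(1)>r-A$ for every $r>A$, and $\zeta_1$ is future complete. Past completeness is the mirror statement.

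**The splitting.** By Corollary 6, $\sigma(1)\in W$. So no smooth path from $p$ has a first point outside the open set $W$, and therefore $W=M$. Applying the argument above to a path from $p$ to any $x$ shows that $\zeta_x$ is complete.

Thus $b=b_\eta$ is smooth on $M$. The integral curves of $V$ are the complete geodesics $\zeta_x$, so $V$ has a global flow $\Phi_t$. Since $b\circ\Phi_t=b+t$, the map $(t,x)\mapsto\Phi_t(x)$ is a diffeomorphism $\mathbb R\times\Sigma\to M$.

Flow-invariant fields satisfy $J'=BJ=0$. So $d\Phi_t$ is parallel transport along the flow lines, and it preserves $g_V$. Also $g_V(V,V)=-1$ and $T\Sigma=\ker db=V^\perp$. Hence
$$g_V=-dt^2+h,\qquad h=g_V|_{T\Sigma},$$
and $h$ is positive definite.

Since $\psi'=0$ along rulings, $\psi(V)$ is independent of $t$. If $\psi=\psi_{\mathfrak m}$, then
$$\mathfrak m=e^{-\psi(V)}\operatorname{vol}_{g_V}=dt\otimes\mathfrak n,\qquad \mathfrak n=e^{-\psi(V)}\operatorname{vol}_h .$$

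Finally, suppose that $(M,L)$ is Berwald. Then $d\Phi_t$ preserves $L$, being a parallel transport. Parallel transport along any curve is linear and preserves both $L$ and $V$, so it preserves $g_V$. The Chern connection is torsion-free, so it is the Levi-Civita connection of $g_V=-dt^2+h$. In particular, $L$ and $g_V$ have the same geodesics. ∎

**Remark.** In the timelike geodesically complete case, [COO] notes that hypothesis 4 can be replaced by the divergence of $\int\omega$ along both halves of every complete timelike geodesic. Our proof gives this too, since hypothesis 4 is used only in Lemma 3(iii). If $\Lambda_k^\pm(x)$ had a bounded subsequence, a limit of the corresponding vectors in $K$ would generate a complete half-geodesic with $\int\omega<\infty$.
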